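\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[left=3cm,top=2cm,right=3cm,bottom=2cm,includehead=true,includefoot=true]{geometry}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\e{\varepsilon}
\def\L{\mathcal{L}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Boundary precision and collective pinning]{Competition and boundary precision in disordered media: the $4/3$ law of collective pinning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two competing species that diffuse weakly along a morphogen gradient, in a planar tissue whose cells misread their position by independent errors of size $\sigma$. For identical cells, Perthame, Qui\~ninao and Touboul showed that a small diffusion places the boundary between the species at the point where a traveling wave is at rest. We prove that arbitrarily weak errors destroy this selection, and we find by how much. In the limit of small diffusion, the fate of the cells depends on the initial state throughout a strip of width of order $\sigma^{4/3}$. Outside a strip of the same order it does not, except on a set of exponentially small density. The boundary is therefore more accurate than the information available to a single cell. The exponent is the one predicted by the theory of collective pinning of Larkin and Ovchinnikov. We obtain it, with upper and lower bounds that agree up to constants, for a reaction-diffusion system with no variational structure. The proof reduces the system to a random recursion for the boundary curve, which we analyze by martingale and percolation arguments.
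\end{abstract}

\maketitle

\section{Introduction}

How can cells that measure their position poorly build an accurate pattern? In Wolpert's French flag model~\cite{Wolpert}, each cell compares the concentration of a morphogen with a threshold, so that an error of size $\sigma$ in the reading produces an error of size $\sigma$ in the boundary. In Turing's theory~\cite{Turing} neighboring cells communicate, but nothing ties the pattern to a given place. A model that uses both ingredients was proposed in~\cite{QPT}: two genes repress each other, respond to opposite gradients, and have products that travel over short distances. Perthame, Qui\~ninao and Touboul~\cite{PQT} analyzed it on an interval. Without diffusion, a whole range of cells is bistable and has no determined fate. With diffusion, they construct a monotonic stationary solution which, as the diffusion vanishes, jumps at the point $x^*$ where the bistable traveling wave has zero speed.

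The biological interest of this mechanism lies in its resistance to heterogeneity and noise, which was explored numerically in~\cite{QPT}. The theorem of~\cite{PQT}, however, concerns cells that read the gradient exactly. Here we determine what remains of it in a sheet of cells that make errors. Diffusion then no longer removes the ambiguous zone, but it reduces its width to the order $\sigma^{4/3}$.

The question reaches beyond development. A domain wall in a magnet, or a vortex line in a superconductor, is held in place by many weak impurities until the applied force exceeds a threshold. The dependence of this threshold on the strength of the disorder was predicted in~\cite{Larkin,LO}, and for interfaces in~\cite{Feigelman,BA}. In a tissue the applied force is proportional to the distance to $x^*$, so that the width of the ambiguous zone measures the same threshold.

\subsection{Biological motivation}

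The neuroepithelium is essentially a sheet, and we take the tissue to be two-dimensional. Homeoproteins travel over a few cell diameters only (see~\cite{PQT} and the references there). We therefore use a single small length $\sqrt\e$ for the range of diffusion and for the size of a cell. Differences between cells are assumed to persist during differentiation, and are represented by an error, constant in time, on the position that each cell infers from the gradient.

The following heuristic argument, due to Larkin and Ovchinnikov, suggests the answer. A piece of boundary that is $\ell$ cells long feels a mean random force of order $\sigma\ell^{-1/2}$. To move this piece by one cell while keeping its ends fixed requires a curvature $\ell^{-2}$. The two quantities balance at the length $L=\sigma^{-2/3}$, where both equal $\sigma^{4/3}$. The argument contains no small parameter at the scale $L$. In particular it does not show that a boundary, which must cross favorable and unfavorable cells alike, can gain anything on average.

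\subsection{General model and main result}

We consider, for $x=(x_1,x_2)\in(0,1)^2$, the system
\begin{equation}\label{eq:model}
\begin{cases}
\partial_tA-\e d_A\Delta A=A\,H_A\big(x_2-\sigma\xi(x/\sqrt\e),A,B\big),\\[4pt]
\partial_tB-\e d_B\Delta B=B\,H_B\big(x_2-\sigma\xi(x/\sqrt\e),A,B\big),
\end{cases}
\end{equation}
where $d_A,d_B>0$ and, for convenience, $N=\e^{-1/2}$ is an integer. The reading error is
\begin{equation}\label{eq:noise}
\xi(y)=\sum_{\mathbf n\in\Z^2}\omega_{\mathbf n}\,\rho(y-\mathbf n).
\end{equation}
The $\omega_{\mathbf n}$ are independent and identically distributed, with $|\omega_{\mathbf n}|\le1$, mean zero and positive variance. The function $\rho\ge0$ is smooth, radial, not identically zero, and supported in the unit disc. We call the points $\mathbf n$ \emph{cells}.

The rates $H_A(x,A,B)$ and $H_B(x,A,B)$ are of class $C^2$ in a neighborhood of $[0,1]\times[0,A_{\max}]\times[0,B_{\max}]$, where they satisfy
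\begin{equation}\label{H1}
\partial_xH_A<0<\partial_xH_B,\qquad \partial_AH_A,\ \partial_BH_A,\ \partial_AH_B,\ \partial_BH_B<0 .
\end{equation}
These inequalities express opposite gradients, competition and saturation. Each species has a carrying capacity:
\begin{equation}\label{H2}
H_A(x,F_A(x),0)=0=H_B(x,0,F_B(x)),\qquad 0<F_A<A_{\max},\quad 0<F_B<B_{\max}.
\end{equation}
By~\eqref{H1}, $F_A$ decreases and $F_B$ increases. Finally, there is a point $x^*\in(0,1)$ at which both pure states are stable and the wave between them is at rest. With $F_A^*=F_A(x^*)$ and $F_B^*=F_B(x^*)$, this means that $H_B(x^*,F_A^*,0)<0$, that $H_A(x^*,0,F_B^*)<0$, and that the problem
\begin{equation}\label{H3}
\begin{cases}
-d_Aa''=aH_A(x^*,a,b),\quad -d_Bb''=bH_B(x^*,a,b),\quad a'<0<b'\quad\text{on }\R,\\[4pt]
(a,b)(-\infty)=(F_A^*,0),\qquad (a,b)(+\infty)=(0,F_B^*)
\end{cases}
\end{equation}
has a solution. Section~\ref{sec:appli} checks these assumptions for the model of neuronal differentiation of~\cite{PQT}. The boundary conditions are
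\begin{equation}\label{eq:BC}
(A,B)=(F_A(0),0)\ \text{ on } x_2=0,\qquad (A,B)=(0,F_B(1))\ \text{ on } x_2=1,
\end{equation}
with no flux through the lateral sides $x_1=0$ and $x_1=1$.

All solutions take their values in the rectangle $[0,A_{\max}]\times[0,B_{\max}]$, which is invariant for small $\sigma$. The solutions issued from $(A_{\max},0)$ and from $(0,B_{\max})$ converge to two stationary solutions, which we call \emph{maximal} and \emph{minimal}. Every other solution is trapped between them as $t\to\infty$. A solution is \emph{of type $A$} at a point if $A\ge F_A^*-\sqrt\sigma$ and $B\le\sqrt\sigma$ there. Type $B$ is defined symmetrically.

\begin{theo}\label{th:main}
Assume \eqref{eq:noise}--\eqref{H3}. There are positive constants $\sigma_0$, $c_*$, $C_*$ such that the following holds for \eqref{eq:model}, \eqref{eq:BC} whenever $0<\sigma\le\sigma_0$ and $\e\le\sigma^6$.
\begin{itemize}
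\item[(i)] With probability at least $1-\exp(-\e^{-1/4})$, the maximal solution is of type $A$ everywhere in $\{x_2\le x^*+c_*\sigma^{4/3}\}$, and the minimal solution is of type $B$ everywhere in $\{x_2\ge x^*-c_*\sigma^{4/3}\}$.
\item[(ii)] Let $x$ be a point at distance at least $\sigma^{-2}\sqrt\e$ from the lateral sides. If $x_2\le x^*-C_*\sigma^{4/3}$, then with probability at least $1-\exp(-\sigma^{-1/100})$ every stationary solution is of type $A$ within distance $\sqrt\e$ of $x$. If $x_2\ge x^*+C_*\sigma^{4/3}$, the same holds with type $B$.
\end{itemize}
\end{theo}

By (i), the initial state decides the fate of all cells in the strip $|x_2-x^*|\le c_*\sigma^{4/3}$. By (ii), it has no influence on the fate of the cells outside the strip $|x_2-x^*|\le C_*\sigma^{4/3}$, apart from lateral boundary layers and a set of expected area at most $\exp(-\sigma^{-1/100})$. The constants do not depend on $\e$, so that one may fix $\sigma$ and let the number of cells tend to infinity. If instead $\sigma=\e^a$ with $0<a\le1/6$, a union bound shows that the exceptional set is empty with probability tending to one.

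The sharp interface limit of competition systems with smooth deterministic coefficients is treated in~\cite{HKMN}, and pinning by weak periodic heterogeneities in~\cite{DY}. For random media, the rigorous theory has mostly dealt with model equations for the interface itself. Dirr, Dondl and Scheutzow~\cite{DDS} proved that random obstacles create a positive threshold, by building a barrier on a percolation cluster. Dondl and Jesenko~\cite{DJ} extended this to certain media of zero mean. Motion under a large force is proved in~\cite{CDL,DS,BT}. Courte, Dondl and Ortiz~\cite{CDO} found the scaling of the threshold for dilute obstacles, which is a different regime. The work closest to (ii) is that of Fyodorov, Le Doussal, Rosso and Texier~\cite{FLRT}. They compute the mean number of equilibria of an elastic line in a Gaussian potential, and deduce an upper bound for the threshold at the Larkin scale. To our knowledge, a matching lower bound has not been proved before, even for the elastic line, and neither bound has been proved for a reaction-diffusion equation.

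Below, $c$ and $C$ are positive constants that depend only on the data in \eqref{eq:noise}--\eqref{H3} and on $d_A,d_B$, and $\sigma$ is as small as needed. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $\sigma\to0$, uniformly in $\e\le\sigma^6$ and in the disorder. The assumptions are invariant under the exchange of $A$ and $B$, combined with $x_2\mapsto1-x_2$ and $\omega\mapsto-\omega$. It is thus enough to prove the statements about type $A$. We first record a bound on the competitor.

\begin{lemme}\label{lem:apriori}
Every stationary solution satisfies $B\le F_B^*+C\sigma$ in $\{x_2\le x^*+\sigma\}$.
\end{lemme}

\begin{proof}
Let $k=F_B(x^*+(2+\|\xi\|_\infty)\sigma)=F_B^*+O(\sigma)$. In $\{x_2<x^*+2\sigma\}$, assumption~\eqref{H1} gives $H_B\le-c(B-k)$ wherever $B\ge k$. Hence $\e\Delta(B-k)_+\ge c(B-k)_+$ in this region, and $(B-k)_+=0$ on $x_2=0$. By the maximum principle,
\[
(B-k)_+\le B_{\max}\exp\big(-\sqrt{c/\e}\,(x^*+2\sigma-x_2)\big).
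\]
The right side is less than $\sigma$ for $x_2\le x^*+\sigma$, because $\sigma/\sqrt\e\ge\sigma^{-2}$.
\end{proof}

Section~\ref{sec:para} collects the order properties of the system and the linear theory of the front. In Section~\ref{sec:asym} we show that the solutions of a random recursion generate subsolutions of the system. Part (i) is proved in Section~\ref{sec:pin}, where the main point is a martingale argument that extracts a systematic force from a centered disorder. Part (ii) is proved in Section~\ref{sec:depin}, by inflating large discs through the medium.

\section{Analysis of the parabolic problem}\label{sec:para}

\subsection{Order and subsolutions}
Set $y=Nx$, $u=(u_1,u_2)=(A,-B)$ and
\[
g(\mu,u)=\Big(\frac{A}{d_A}H_A(x^*-\mu,A,B),\ -\frac{B}{d_B}H_B(x^*-\mu,A,B)\Big).
\]
The stationary problem becomes
\begin{equation}\label{eq:stat}
\Delta u+g\big(\mu(y)+\sigma\xi(y),u\big)=0,\qquad \mu(y)=x^*-y_2/N .
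\end{equation}
We call $\mu$ the \emph{drive}. Inequalities between vectors hold componentwise. By~\eqref{H1}, in a neighborhood of the invariant rectangle,
\begin{equation}\label{eq:coop}
\begin{cases}
g_1\text{ is nondecreasing in $\mu$ and $u_2$ when }u_1\ge0,\\
g_2\text{ is nondecreasing in $\mu$ and $u_1$ when }u_2\le0 .
\end{cases}
\end{equation}
Even reflection across the lateral sides turns~\eqref{eq:stat} into a periodic Dirichlet problem in a strip. The standard theory of cooperative systems~\cite{Smith} then provides the maximal and minimal solutions $\overline u\ge\underline u$, with the properties stated above. It also shows that $\overline u$ lies above any continuous subsolution which is locally a maximum of smooth ones, takes its values in the rectangle, and lies below the Dirichlet data.

The pure states at $x^*$ are $u_A=(F_A^*,0)$ and $u_B=(0,-F_B^*)$. At both, the matrix $D_ug(0,\cdot)$ is triangular with a negative diagonal. We can thus fix positive vectors $q_A,q_B\le(1,1)$ such that
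\begin{equation}\label{eq:qAB}
D_ug(0,u_A)q_A<0,\qquad D_ug(0,u_B)q_B<0 .
\end{equation}
The inequality $u\ge u_A-\sqrt\sigma\,q_A$ implies that $u$ is of type $A$.

\subsection{Linearization at the front}
Let $\Phi(s)=(a(s),-b(s))$ be the front~\eqref{H3}, and set $\phi=-\Phi'>0$ and $\L=\partial_s^2+D_ug(0,\Phi(s))$. We use the following classical facts about monotonic fronts of cooperative systems with stable end states~\cite[Chapters 4 and 5]{VVV}. The front approaches its limits, together with its derivatives, at an exponential rate $\gamma_0>0$. The adjoint equation $\L^*\phi^*=0$ has a positive solution, which decays exponentially and which we normalize by $\int\phi^*\cdot\phi=1$. On bounded uniformly continuous functions, $0$ is a simple eigenvalue of $\L$ and the rest of the spectrum lies in a half-plane $\{\mathrm{Re}\le-c\}$. Consequently
\begin{equation}\label{eq:gap}
\|e^{t\L}(I-\Pi)\|_{\infty\to\infty}\le Ce^{-ct},\qquad\text{where }\ \Pi r=\Big(\int\phi^*\cdot r\Big)\phi .
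\end{equation}
Since $\L(s\Phi')=2\Phi''$, we have $\Pi\Phi''=0$. The sensitivity of the front to the drive is described by
\[
\kappa(s)=\phi^*(s)\cdot\partial_\mu g(0,\Phi(s)),\qquad \bar\kappa=\int\kappa .
\]
The function $\kappa$ is positive by~\eqref{H1}, and it decays exponentially.

\begin{lemme}\label{lem:corrector}
For every bounded Lipschitz function $r(\tau,s)$ on $\R^2$ there is a solution $\psi$ of $(\partial_\tau^2+\L)\psi=-(I-\Pi)r$ such that
\[
\|\psi\|_\infty\le C\|r\|_\infty,\qquad \|\psi\|_{C^2}\le C\|r\|_{W^{1,\infty}} .
\]
The map $r\mapsto\psi$ is linear, and commutes with translations and reflections in $\tau$.
\end{lemme}

\begin{proof}
Take $\psi=\int_0^\infty e^{t\partial_\tau^2}e^{t\L}(I-\Pi)r\,dt$. The two semigroups commute and the first is a contraction for the uniform norm. The first bound therefore follows from~\eqref{eq:gap}, and the second from the Schauder estimates.
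\end{proof}

We also need an exponential weight. Fix a small $\gamma\le\gamma_0/2$ and a smooth positive vector function $q(s)$, equal to $e^{-\gamma s}q_A$ for $s\le-1$ and to $e^{\gamma s}q_B$ for $s\ge1$. By~\eqref{eq:qAB}, $\L q\le-cq$ for large $|s|$. Since $\phi>0$, it follows that
\begin{equation}\label{eq:weight}
\L q\le-cq+C\phi\qquad\text{on }\R .
\end{equation}

\section{Asymptotic analysis as $\sigma$ vanishes and boundary curves}\label{sec:asym}

We express all scales in terms of the Larkin length $L=\sigma^{-2/3}$:
\[
M=L^{1/50},\qquad \beta=L^{-7/10},\qquad \eta=L^{-41/20},\qquad \lambda=\sqrt\sigma=L^{-3/4}.
\]
Here $M$ is a slowly growing parameter, $\beta$ bounds the slopes, and $\eta$ is the accuracy of our subsolutions. These exponents give
\begin{equation}\label{eq:scales}
\sigma\le\beta^2=o(\lambda),\qquad \beta^3=o(\eta),\qquad \eta=o(L^{-2}),\qquad L^{-2}=\sigma^{4/3}.
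\end{equation}
We define $S$ by $\eta e^{\gamma S}=2\lambda$, so that $S=O(\log L)=o(M)$.

\subsection{From curves to subsolutions}
We describe curves as graphs $z=h(\tau)$ in one of two charts.

In the \emph{flat chart}, $y=(\tau,z)$. We replace $\xi$ by the extension of its restriction to $\{0\le\tau\le N\}$ that is even about $\tau=0$ and $\tau=N$. Curves have period $2N$.

In the \emph{polar chart} centered at $y_0\in\Z^2$, we set $J=\lceil L^{9/4}\rceil$, $R=J/2\pi$, and
\[
y=y_0+(R+z)\big(\cos(\tau/R),\sin(\tau/R)\big).
\]
Curves have period $J$ and satisfy $|h|\le M^3/2$. We keep in~\eqref{eq:noise} only the cells with $|z|\le M^3$, and regard the result as a function of $(\tau,z)\in\R^2$. This does not change $\xi$ within distance $M$ of a curve.

In both charts, the force exerted by the disorder on a front placed at $(\tau,z)$ is
\[
f(\tau,z)=\int_{-M}^{M}\kappa(s)\,\xi(\tau,z+s)\,ds .
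\]
Given a curve, we write $s=z-h(\tau)$ and let $\mathcal O_h$ be the closed region $\{s\le S\}$. In the polar chart, this region includes the center. The next construction combines a first order corrector with a perturbation in the manner of Fife and McLeod~\cite{FM}.

\begin{prop}\label{prop:barrier}
Fix $\theta>0$ and let $\sigma$ be small. Let $|\mu_0|\le\sigma$, and let $h$ be a $C^2$ curve such that
\begin{equation}\label{eq:curve}
|h'|+|h''|\le\beta,\qquad h''+\sigma f(\tau,h)+\bar\kappa\mu_0\ge\theta L^{-2}.
\end{equation}
There is a continuous function $w$ on $\mathcal O_h$ with the following properties.
\begin{itemize}
\item[(a)] Near each interior point, $w$ is the componentwise maximum of one or two $C^2$ functions $v$ such that $\Delta v+g(\mu_0+\sigma\xi,v)>0$.
\item[(b)] We have $w\ge u_A-\lambda q_A$ where $s\le-S/2$, and $w=u_B-2\lambda q_B+o(\lambda)$ where $s=S$.
\item[(c)] We have $w\le u_A+o(\lambda)$ and $w_2<0$ everywhere.
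\end{itemize}
The function $w$ depends continuously on $h\in C^2$. In the flat chart, if $h$ is even about $0$ and $N$, then so is $w$.
\end{prop}

\begin{proof}
\noindent{\it 1st step. A subsolution near the curve.}
Let $\psi$ be given by Lemma~\ref{lem:corrector} with
\[
r(\tau,s)=h'(\tau)^2\Phi''(s)+\big(\mu_0+\sigma\xi(\tau,h(\tau)+s)\big)\,\partial_\mu g(0,\Phi(s)).
\]
Then $\|\psi\|_{C^2}\le C\beta^2$, and $\Pi r=\big(\bar\kappa\mu_0+\sigma f(\tau,h)+O(e^{-cM})\big)\phi$. For $|s|\le S$ we set
\[
v=\Phi(s)+\psi(\tau,s)-\eta q(s).
\]
In the variables $(\tau,s)$, the flat Laplacian reads
\[
\partial_\tau^2+\partial_s^2-2h'\partial_\tau\partial_s+h'^2\partial_s^2-h''\partial_s .
\]
The last three terms, applied to $\psi-\eta q$, give $O(\beta^3+\beta\eta|q|)$. The remainder in the first order Taylor expansion of $g$ at $(0,\Phi)$ is $O(\beta^4+\eta^2|q|^2)$. In the polar chart the Laplacian has the additional terms $O(1/R)\partial_z+O(M^3/R)\partial_\tau^2$, the derivatives being taken in the variables $(\tau,z)$. They contribute $O(1/R)=o(\eta)$, because $\partial_\tau^2v=O(\beta)$ in these variables. Since $c\le|q|$ and $\eta|q|\le C\lambda$, all these errors are $o(\eta|q|)$. Therefore
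\begin{align*}
\Delta v+g(\mu_0+\sigma\xi,v)&=h''\phi+r+(\partial_\tau^2+\L)\psi-\eta\L q+o(\eta|q|)\\
&\ge\big(h''+\sigma f(\tau,h)+\bar\kappa\mu_0-C\eta\big)\phi+c\eta q-o(\eta|q|),
\end{align*}
where we used~\eqref{eq:weight}. The last expression is positive by~\eqref{eq:curve} and~\eqref{eq:scales}.

\noindent{\it 2nd step. Extension behind the curve.}
By~\eqref{eq:qAB}, the constant $v_0=u_A-\lambda q_A$ satisfies $g(\mu,v_0)>0$ for all $\mu=O(\sigma)$. For $|s|\ge S/2$, the front is within $Ce^{-\gamma S}=o(\lambda)$ of its limits. Moreover $\eta e^{\gamma S/2}=o(\lambda)$. It follows that
\[
v=u_A-2\lambda q_A+o(\lambda)\ \text{ at }s=-S,\qquad v=u_A+o(\lambda)\ \text{ at }s=-S/2 .
\]
We define $w=v_0$ for $s\le-S$, $w=\max(v,v_0)$ for $-S\le s\le-S/2$, and $w=v$ for $-S/2\le s\le S$. Properties (a) and (b), the first part of (c), the continuity in $h$ and the symmetry follow.

\noindent{\it 3rd step. The sign of $w_2$.}
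By periodicity, $w_2$ attains its maximum. If this maximum were nonnegative, it would be attained at a point where $|s|<S$ and $w_2=v_2$. There $\Phi_2(s)\ge-o(1)$, so that $s$ is large and negative and $v=u_A+o(1)$. Thus $H_B<0$ at this point, and $g_2=v_2H_B/d_B\le0$. Since also $\Delta v_2\le0$, this contradicts the first step.
\end{proof}

\subsection{A random recursion}
Let \emph{column} $j$ consist of the cells whose coordinate $\tau$ lies in $[j-\frac12,j+\frac12)$, and let $k_j(\tau,z)$ be its contribution to $f(\tau,z)$. In the flat chart we use the original, unreflected cells for this purpose, and $f=\sum_jk_j$ holds for $0\le\tau\le N$. The function $k_j$ vanishes for $|\tau-j|\ge2$. Set
\[
f_j(z)=\int k_j(\tau,z)\,d\tau,\qquad m_j(z)=\int(\tau-j)k_j(\tau,z)\,d\tau .
\]
The functions $k_j,f_j,m_j$ are smooth in $z$. They and their $z$-derivatives are bounded by $C$ and have mean zero. Distinct columns are independent. In the flat chart $m_j=0$, because $\rho$ is radial.

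We consider the recursion
\begin{equation}\label{eq:rec}
p_{j+1}=p_j+\alpha_j-\sigma f_j(h_j),\qquad h_{j+1}=h_j+p_{j+1}+\sigma m_j(h_j).
\end{equation}
The numbers $h_j$ and $p_j$ are a height and a slope, and the $\alpha_j$ are at our disposal. The advantage of~\eqref{eq:rec} is that column $j$ is evaluated at a height $h_j$ fixed before the column is reached.

\begin{lemme}\label{lem:interp}
Let $(h_j,p_j)$ solve~\eqref{eq:rec}, with $|p_j|+|\alpha_j|=o(\beta)$, either periodically in the polar chart or for $-2\le j\le N+2$ in the flat chart. There is a $C^2$ function $h$, respectively periodic or defined on $[0,N]$, which depends continuously on the sequences and satisfies
\[
|h'|+|h''|=o(\beta),\qquad |h(\tau)-h_j|=o(\beta)\ \text{ for }|\tau-j|\le2,\qquad h''+\sigma f(\tau,h)\ge\min_j\alpha_j-C\sigma\beta .
\]
In the flat chart, if all $\alpha_j\ge0$, then $h'(0)\ge p_{-2}-C\sigma$ and $h'(N)\le p_{N+2}+C\sigma$.
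\end{lemme}

\begin{proof}
Let $\Lambda(\tau)=(1-|\tau|)_+$ and $\ell_j(\tau)=h_j+p_j(\tau-j)$. Define $\chi_j$ by
\[
\chi_j''=\alpha_j\Lambda(\tau-j)-\sigma k_j(\tau,h_j),\qquad \chi_j=0\ \text{ for }\tau\le j-2 .
\]
The recursion states exactly that $\chi_j=\ell_{j+1}-\ell_j$ for $\tau\ge j+2$. Hence the sums in
\[
h=\ell_j+\sum_{i\ge j}\chi_i+\sum_{i<j}(\chi_i-\ell_{i+1}+\ell_i)
\]
are locally finite, and the result does not depend on $j$. This formula gives the first two estimates. With $j=-2$ and $j=N+2$, it gives the last two. Finally $h''=\sum_j\chi_j''$, $\sum_j\Lambda(\tau-j)=1$, and $k_j(\tau,h(\tau))-k_j(\tau,h_j)=O(\beta)$, which proves the third estimate.
\end{proof}

\section{Pinning of the boundary}\label{sec:pin}

We prove part (i) of Theorem~\ref{th:main}, working in the flat chart. We need a solution of~\eqref{eq:rec} that crosses the tissue with small slopes and has $\alpha_j\ge F$, for some $F$ of order $L^{-2}$. We may increase the slope at any time, since this only increases $\alpha_j$. The difficulty is to bring it down again.

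\subsection{A gain from the centered disorder}
If $\alpha_j=F$, then $p_j-jF$ is a martingale and the disorder gives nothing on average. A gain appears when we try two trajectories and keep the better one.

In the flat chart $f_j(z)=\sum_n\omega_{(j,n)}K(n-z)$, where $0\le K(t)\le Ce^{-c|t|}$, $K\ge c$ on $[-1,1]$, and $K(t)=0$ for $|t|>M+1$. Looking at the integer $n$ nearest to $z$, we find $c_0,D_0>0$ such that
\begin{equation}\label{eq:nondeg}
\E\big(f_j(z)-f_j(z')\big)^2\ge c_0\qquad\text{when }|z-z'|\ge D_0 .
\end{equation}

\begin{lemme}\label{lem:gain}
There are constants $a_0,c_1>0$ and $T_0\ge2$ with the following property. Let $F=L^{-2}/(48T_0^2)$ and let $T\in[T_0L,3T_0L]$ be an integer. For any $(h_0,p_0)$, run~\eqref{eq:rec} with $\alpha_j=F$ for $T$ steps, once from $(h_0,p_0)$ and once from $(h_0,p_0+a_0/L)$. Denote the two trajectories by $(h_j,p_j)$ and $(\tilde h_j,\tilde p_j)$, and set
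\[
Z=L\big(\min(p_T,\tilde p_T)-p_0\big),\qquad \Omega=L\max_{j\le T}\max\big(|p_j-p_0|,|\tilde p_j-p_0|\big).
\]
Then $\E Z\le-2c_1$ and $\E e^{\Omega}\le C$.
\end{lemme}

\begin{proof}
Since $L\sigma=L^{-1/2}$, the processes $L(p_j-jF)$ and $L(\tilde p_j-jF)$ are martingales with increments $O(L^{-1/2})$. The maximal form of Azuma's inequality gives the bound on $\Omega$, once $a_0$ and $T_0$ are fixed. Let
\[
Q_j=L(\tilde p_j-p_j),\qquad Y_j=\tilde h_j-h_j=L^{-1}(Q_1+\dots+Q_j).
\]
The martingale $Q$ starts at $a_0$. By~\eqref{eq:nondeg}, its next increment has conditional variance at least $c_0/L$ whenever $Y_j\ge D_0$.

Let $j_0=\lceil L\rceil$, and let $E$ be the event that $a_0/2\le Q_j\le2a_0$ for all $j\le j_0$. By Doob's inequality we can fix $a_0\ge2D_0+4$ so that $\P(E)\ge1/2$. On $E$ we have $Y_{j_0}\ge D_0+2$.

Let $j_1=\lceil T_0L\rceil\le T$, and let $\nu$ be the first time after $j_0$ at which $Q$ leaves $(-1/T_0,4a_0)$. On $E$, for $j_0\le j<\min(\nu,j_1)$, we have
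\[
Y_j\ge D_0+2-\frac{j-j_0}{T_0L}\ge D_0 .
\]
Optional stopping, applied to $Q^2$ minus its predictable variation, therefore gives
\[
\frac{c_0}{L}\,(j_1-j_0)\,\P(\nu>j_1\mid E)\le(5a_0)^2 .
\]
We fix $T_0$ so large that $\P(\nu>j_1\mid E)\le1/8$. The stopped martingale $Q+1$ is nonnegative, so that
\[
\P(\nu\le j_1,\ Q_\nu\ge4a_0\mid E)\le\frac{2a_0+1}{4a_0+1}\le\frac58 .
\]
The event $E'=E\cap\{\nu\le j_1,\ Q_\nu\le-1/T_0\}$ thus has probability at least $1/8$, and it is determined at time $\nu$. Since $Z\le L(p_T-p_0)+Q_T\mathbf 1_{E'}$, we conclude that
\[
\E Z\le LFT+\E\big[Q_\nu\mathbf 1_{E'}\big]\le\frac1{16T_0}-\frac1{8T_0}=-\frac1{16T_0}. \qedhere
\]
\end{proof}

\subsection{Steering the curve}
Let $n=\lceil M^3\rceil$ and $W=M^5$. We divide the columns $-2,\dots,N+1$ into consecutive \emph{groups} of $n$ \emph{blocks}, each block having a length in $[T_0L,3T_0L]$. This is possible because $N\ge L^{9/2}$.

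\begin{lemme}\label{lem:steer}
Suppose that a trajectory enters a group within $W/4$ of a height $z_0$, with a slope in $[-3M/L,M/L]$. For either choice of sign, it can be continued through the group with $\alpha_j\ge F$ so that, on an event of probability at least $1-e^{-cM}$,
\begin{itemize}
\item[(a)] $|h_j-z_0|\le2W$ and $|p_j|+|\alpha_j|\le CM^2/L$ throughout the group;
\item[(b)] the final height is within $W/4$ of $z_0\pm W$, and the final slope is in $[-3M/L,-M/L]$.
\end{itemize}
Given the initial state, this event depends only on the cells of the group with $|z-z_0|\le3W$.
\end{lemme}

\begin{proof}
Write $P=Lp$, and first raise $P$ to $M$. Let $\pi/L$ be the slope of the segment that joins the initial point to the point of height $z_0\pm W$ at the end of the group. Then $|\pi|\le2M^2$. With $n_1=\lceil3M^2/c_1\rceil$, set $\pi_i=\pi$ for $0\le i<n-n_1$, and $\pi_i=-2M$ for $n-n_1\le i<n$.

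Let $P_i$ be the value of $P$ on entering block $i$, so that $P_0=M$. We raise it to $\max(P_i,\pi_i)$, and cross the block along the trajectory of Lemma~\ref{lem:gain} that has the smaller final slope. Thus
\[
P_{i+1}=\max(P_i,\pi_i)+Z_i .
\]
Conditionally on the preceding blocks, $Z_i$ and $\Omega_i$ obey the bounds of Lemma~\ref{lem:gain}, and $|Z_i|\le\Omega_i$. Hence the conditional expectation of $e^{\theta(Z_i+c_1)}$ is at most $1$ for a small fixed $\theta>0$. Outside an event of probability $n^2e^{-\theta M}+Cne^{-M}$, we then have
\begin{equation}\label{eq:good}
\Omega_i\le M\ \text{ for all }i,\qquad Z_l+\dots+Z_{i-1}\le M-c_1(i-l)\ \text{ for all }l<i .
\end{equation}
Solving the recursion for $P_i$, we obtain on this event
\[
\pi_{i-1}-M\le P_i\le M+\max\Big\{M-c_1i,\ \max_{l<i}\big(\pi_l-c_1(i-l)\big)\Big\}.
\]
It follows that $|P_i|\le CM^2$ for all $i$, that $|P_i-\pi|\le M$ for $n_1\le i\le n-n_1$, and that $-3M\le P_n\le-M$. So $P=\pi+O(M)$ on all blocks except $O(M^2)$ of them, on which $P=O(M^2)$. Each block has length $O(L)$ and there are $O(M^3)$ blocks. The trajectory therefore stays within $O(M^4)=o(W)$ of the segment, which proves (a) and (b).

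Up to the first violation of~\eqref{eq:good}, the same estimates keep both trial trajectories of each block in $|z-z_0|\le2W$. As $K$ has range $M+1$, the cells with $|z-z_0|\le3W$ decide whether~\eqref{eq:good} holds.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}\,(i)}
Define $c_*$ by $4\bar\kappa c_*L^{-2}=F$, and set
\[
\mu_0=-2c_*L^{-2},\qquad z_*=N\big(x^*+\tfrac32c_*L^{-2}\big),\qquad k_0=\Big\lfloor\frac{c_*N}{4L^2W}\Big\rfloor .
\]
Note that $k_0\ge\sqrt N$, because $N\ge L^{9/2}$.

\noindent{\it 1st step. A trajectory across the tissue.}
As in~\cite{DDS}, we use percolation to avoid the rare unfavorable regions. Let $m_0$ be the number of groups. Consider the sites $(m,k)$ with $0\le m\le m_0$, $|k|\le k_0$ and $m+k$ even. We define \emph{wet} sites by induction on $m$. Each wet site carries a trajectory that has crossed the first $m$ groups and ends within $W/4$ of $z_*+kW$.

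All sites $(0,k)$ are wet, with initial height $z_*+kW$ and slope $M/L$. A wet site with $m<m_0$ is \emph{closed} if one of the two continuations of Lemma~\ref{lem:steer} fails. Otherwise those of the sites $(m+1,k\pm1)$ that lie in the range are wet. If a site receives two trajectories, we keep the one coming from below.

Given the first $m$ groups, each site $(m,k)$ is closed with probability at most $2e^{-cM}$. These events are independent for values of $k$ that differ by at least $7$. Conditioning successively on the groups, we see that any $\ell$ given sites are all closed with probability at most $e^{-cM\ell}$, for a smaller $c$.

We now apply the contour argument of oriented percolation~\cite{Durrett}. Cover each wet site by the diamond $|m'-m|+|k'-k|\le1$. If no site with $m=m_0$ is wet, the boundary of the union of these diamonds contains a path of some length $\ell\ge k_0$ from the bottom of the range to its top, with the wet region on its left. At least half of the edges of this path go up. Each of those belongs to a closed site, and a site accounts for at most two of them. There are at most $CN3^\ell$ such paths. Their total probability is at most
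\[
\sum_{\ell\ge k_0}CN3^\ell e^{-cM\ell/4}\le\tfrac12e^{-\sqrt N}.
\]
Outside this event we obtain a solution of~\eqref{eq:rec} for $-2\le j\le N+2$ such that
\[
\alpha_j\ge F,\quad |p_j|+|\alpha_j|=o(\beta),\quad |h_j-z_*|\le(k_0+2)W,\quad p_{-2}=M/L,\quad p_{N+2}\le-M/L .
\]

\noindent{\it 2nd step. The subsolution.}
Lemma~\ref{lem:interp} gives a curve on $[0,N]$ with $h'(0)>0>h'(N)$. We add to it the convex function
\[
\tfrac13h'(0)(1-\tau)_+^3-\tfrac13h'(N)(\tau-N+1)_+^3,
\]
which is $o(\beta)$ in $C^2$. The new curve has zero slope at both ends and extends by reflection. It satisfies
\[
h''+\sigma f(\tau,h)+\bar\kappa\mu_0\ge F-F/2-C\sigma\beta\ge F/4 .
\]
Let $w$ be given by Proposition~\ref{prop:barrier}. By the choice of $k_0$, the layer $|s|\le S$ lies between the levels $x_2=x^*+c_*L^{-2}$ and $x_2=x^*+2c_*L^{-2}$. In particular $\mu(y)\ge\mu_0$ in $\mathcal O_h$.

On $s=S$ we have $w<\underline u$, by property (b) and Lemma~\ref{lem:apriori}. On the bottom side we have $w<\underline u$ by property (c), since $F_A^*<F_A(0)$. Consider the function equal to $\max(w,\underline u)$ in $\mathcal O_h$ and to $\underline u$ elsewhere. It is continuous, satisfies the Dirichlet conditions, and takes its values in the invariant rectangle by (c). It is a subsolution of~\eqref{eq:stat} by (a) and~\eqref{eq:coop}. Therefore $\overline u\ge w$ in $\mathcal O_h$, and (b) shows that $\overline u$ is of type $A$ for $x_2\le x^*+c_*L^{-2}$. Together with the symmetric statement, this proves (i). \qed

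\section{Depinning of the boundary}\label{sec:depin}

We turn to part (ii), and work in polar charts. Following a device common in the physics literature~\cite{RLW}, we attach the curve by a weak spring to a circle $z=\zeta$, which we then inflate. We show that no equilibrium stretches the spring by a force larger than $CL^{-2}$. As in~\cite{FLRT}, the reason is that the number of equilibria grows only by a bounded factor per Larkin length.

\subsection{A bound on all equilibria}
Let $X=\lceil ML\rceil$ and $\zeta_0=M^{5/2}$. We consider the $J$-periodic solutions of~\eqref{eq:rec} with
\begin{equation}\label{eq:spring}
\alpha_j=X^{-2}(h_j-\zeta),\qquad |\zeta|\le\zeta_0 .
\end{equation}
Eliminating $p_j$, and writing $\Delta_1$ for the second difference, we find the equivalent equation
\begin{equation}\label{eq:second}
(X^{-2}-\Delta_1)(h-\zeta)_j=\sigma\big(f_j(h_j)-m_j(h_j)+m_{j-1}(h_{j-1})\big).
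\end{equation}

\begin{lemme}\label{lem:equilibria}
There is a constant $C_1$ such that, with probability at least $1-e^{-M}$, every periodic solution of~\eqref{eq:rec}, \eqref{eq:spring} satisfies
\[
|h_j-\zeta|\le C_1M^2,\qquad |\alpha_j|\le C_1L^{-2},\qquad |p_j|\le CM\sqrt\sigma=o(\beta).
\]
\end{lemme}

\begin{proof}
The maximum principle applied to~\eqref{eq:second} gives $|h_j-\zeta|\le C\sigma X^2=o(L)$. Thus, for every $j$, the vector $(h_j,p_j,\zeta)$ lies in the cube $\Theta=[-L,L]^3$.

\noindent{\it 1st step. Moments along one trajectory.}
Fix a column, which we label $0$, and a deterministic initial state $\vartheta=(h_0,p_0,\zeta)\in\Theta$. Run the recursion forward for $X<J$ steps, and set
\[
\Sigma_i(\vartheta)=L\sigma\sum_{0\le j<i}f_j(h_j),\qquad 0\le i\le X .
\]
This is a martingale with increments $O(L^{-1/2})$. Hence $\E e^{\pm8\Sigma_i}\le e^{CM}$.

Let $\partial$ be the derivative with respect to one coordinate of $\vartheta$, and let $V_j=(\partial h_j,L\,\partial p_j,\partial\zeta)$. Differentiating the recursion, we get
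\begin{align*}
L\,\partial p_{j+1}&=L\,\partial p_j+LX^{-2}(\partial h_j-\partial\zeta)-L^{-1/2}f_j'(h_j)\,\partial h_j,\\
\partial h_{j+1}&=\partial h_j+L^{-1}(L\,\partial p_{j+1})+\sigma m_j'(h_j)\,\partial h_j .
\end{align*}
The increment $V_{j+1}-V_j$ is thus bounded by $CL^{-1/2}|V_j|$, and its conditional mean is bounded by $CL^{-1}|V_j|$. A second order Taylor expansion gives $\E|V_{j+1}|^8\le(1+C/L)\,\E|V_j|^8$. Since $|V_0|\le L$ and $\log L=o(M)$, we obtain $\E|V_j|^8\le e^{CM}$ for $j\le X$. It follows that $\E|\nabla_\vartheta\Sigma_i|^8\le e^{CM}$.

\noindent{\it 2nd step. All trajectories at once.}
Morrey's inequality in dimension three, with exponent $4$, applied to $e^{\pm\Sigma_i}$, reads
\[
\sup_\Theta e^{\pm4\Sigma_i}\le C\int_\Theta e^{\pm4\Sigma_i}\big(1+|\nabla_\vartheta\Sigma_i|^4\big)\,d\vartheta .
\]
By the first step and the Cauchy--Schwarz inequality, the right side has expectation at most $e^{CM}$. We apply Markov's inequality and a union bound over $i$ and over the $J$ choices of the initial column. With probability at least $1-e^{-M}$, we get $|\Sigma_i(\vartheta)|\le CM$ for all of them and all $\vartheta\in\Theta$.

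\noindent{\it 3rd step. Conclusion.}
On this event, for any periodic solution, the sum of the right side of~\eqref{eq:second} over $\ell$ consecutive indices is at most $C(M/L)(1+\ell/X)$ in absolute value. Indeed, the terms $m_j$ telescope. The Green function $G$ of $X^{-2}-\Delta_1$ on $\Z$ satisfies $|G_{i+1}-G_i|\le Ce^{-|i|/2X}$. Summation by parts gives
\[
|h_j-\zeta|\le C\,\frac ML\sum_{i\in\Z}e^{-|i|/2X}\Big(1+\frac{|i|}X\Big)\le C\,\frac{MX}{L}\le C_1M^2 .
\]
The bound on $\alpha_j$ follows. Now $\Delta_1h=O(\sigma)$ by~\eqref{eq:second}, and interpolation between the two bounds gives $|p_j|\le CM\sqrt\sigma$.
\end{proof}

We call $y_0\in\Z^2$ \emph{good} if the conclusion of Lemma~\ref{lem:equilibria} holds in the chart centered at $y_0$. This event depends only on the cells in the disc $D(y_0,2R)$.

\subsection{Growth of discs}
Set $\mu_0=2C_1L^{-2}/\bar\kappa$. We extend every stationary solution by the constant $(F_A(0),0)$ below the bottom side. Let $\mathcal U=\{0<y_1<N,\ y_2<N(x^*-\mu_0)\}$.

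\begin{lemme}\label{lem:growth}
Let $y_0$ be good, with $D(y_0,2R)\subset\mathcal U$, and let $u$ be a stationary solution. If $u\ge u_A-\lambda q_A$ in $D(y_0,R-1)$, then the same inequality holds in $D(y_0,R+1)$.
\end{lemme}

\begin{proof}
Equation~\eqref{eq:second} is a fixed point problem in $\R^J$, for a continuous map with bounded range depending on $\zeta\in[-\zeta_0,\zeta_0]$. By Browder's theorem~\cite{Browder}, its set of solutions $(\zeta,h)$ contains a connected subset $\mathcal C$ that meets both $\{\zeta=-\zeta_0\}$ and $\{\zeta=\zeta_0\}$. By Lemmas~\ref{lem:equilibria} and~\ref{lem:interp}, each element of $\mathcal C$ gives a curve with $|h-\zeta|\le CM^2$ and
\[
h''+\sigma f(\tau,h)+\bar\kappa\mu_0\ge C_1L^{-2}-C\sigma\beta .
\]
Proposition~\ref{prop:barrier} then provides a function $w$. The quantity
\[
\delta=\max_{y\in\mathcal O_h}\ \max_{i=1,2}\ \frac{w_i(y)-u_i(y)}{q_{A,i}}
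\]
is continuous on $\mathcal C$. We show that it is negative.

Suppose that $\delta\ge0$, and let the maximum be attained at $y$ for the index $i$. By (b), (c) and Lemma~\ref{lem:apriori}, we have $w<u$ on $s=S$, and also on and below the bottom side. So $y$ is an interior point of both $\mathcal O_h$ and the tissue. Let $v$ be a smooth function from (a) with $v_i(y)=w_i(y)$. Then $v_i-u_i$ has a local maximum at $y$. Write $g_i(\cdot)$ for $g_i(\mu_0+\sigma\xi(y),\cdot)$. Since $\mu(y)\ge\mu_0$, we have $\Delta u_i+g_i(u)\le0$ at $y$, and therefore
\begin{equation}\label{eq:contact}
g_i(v(y))>g_i(u(y)),\qquad v(y)\le u(y)+\delta q_A\ \text{ with equality in component }i .
\end{equation}
If $\delta=0$, this contradicts~\eqref{eq:coop}. Hence $\delta$ does not vanish on $\mathcal C$.

Suppose next that $\delta>0$ and $\zeta=-\zeta_0$. Then $\mathcal O_h\subset D(y_0,R-1)$, so that $u(y)\ge u_A-\lambda q_A$, and $\delta=O(\lambda)$ by (c). Let $\hat u=\min(u(y),u_A+\lambda q_A)$. By (c), $\hat u_i=u_i(y)$ and $v(y)\le\hat u+\delta q_A$, with equality in component $i$. Moreover $v_i(y)$ has the sign required in~\eqref{eq:coop}: it exceeds $u_1(y)\ge0$ if $i=1$, and it is negative by (c) if $i=2$. Using~\eqref{eq:coop}, then~\eqref{eq:qAB}, then~\eqref{eq:coop} again, we get
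\[
g_i(v(y))\le g_i(\hat u+\delta q_A)<g_i(\hat u)\le g_i(u(y)).
\]
This contradicts~\eqref{eq:contact}.

Thus $\delta<0$ when $\zeta=-\zeta_0$, and by connectedness $\delta<0$ on all of $\mathcal C$. When $\zeta=\zeta_0$, the region $\{s\le-S/2\}$ contains $D(y_0,R+1)$, and (b) completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}\,(ii)}
Set $C_*=4C_1/\bar\kappa$, so that $C_*L^{-2}=2\mu_0$. Tile the plane by squares of side $\lceil R\rceil$ with vertices in $\Z^2$. A square is \emph{bad} if it contains a lattice point that is not good. This has probability at most $CR^2e^{-M}$, and these events have a bounded range of dependence. Any $\ell$ given squares are therefore all bad with probability at most $e^{-cM\ell}$.

Consider the squares whose $2R$-neighborhood is contained in $\mathcal U$, down to the first row that lies in $\{y_2<-2R\}$. They form a rectangle with comparable sides. Let $x$ be as in the theorem. Since $R=o(\sigma^{-2})$ and $R=o(N\mu_0)$, the point $Nx$ belongs to one of these squares, say $\mathcal Q$.

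Suppose that $\mathcal Q$ is joined to the bottom row by a path of adjacent squares, none of them bad. Then a path of good lattice points, with unit steps, leads from the bottom row to a point within distance $1$ of $Nx$. At its first point the hypothesis of Lemma~\ref{lem:growth} holds for every solution, because $u=(F_A(0),0)$ there. The conclusion of the lemma at one point implies its hypothesis at the next. Hence every stationary solution is of type $A$ in $D(Nx,1)$.

If there is no such path, then by planar duality a set of bad squares, connected through sides or corners, separates $\mathcal Q$ from the bottom row within the rectangle (this set may be $\mathcal Q$ itself). If the set has $\ell$ elements, it lies within $C\ell$ squares of $\mathcal Q$, because the sides of the rectangle are comparable. There are at most $C^\ell$ such sets. The probability of this case is at most
\[
\sum_{\ell\ge1}C^\ell e^{-cM\ell}\le\exp(-\sigma^{-1/100}),
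\]
since $M=\sigma^{-1/75}$. This completes the proof of Theorem~\ref{th:main}. \qed

\section{Application}\label{sec:appli}

\subsection{Model}
The model of neuronal differentiation considered in~\cite{PQT} has the rates
\[
H_A=F_A(x)-A-s_AB,\qquad H_B=F_B(x)-B-s_BA,\qquad s_A,s_B>0,\quad s_As_B>1 .
\]
The gradients are positive and of class $C^2$, with $F_A'<0<F_B'$. There are points $x_b<x_a$ in $(0,1)$ at which $F_A(x_b)=s_AF_B(x_b)$ and $F_B(x_a)=s_BF_A(x_a)$.

\begin{lemme}
This model satisfies \eqref{H1}--\eqref{H3}, with $x^*\in(x_b,x_a)$.
\end{lemme}

\begin{proof}
Conditions~\eqref{H1} and~\eqref{H2} are immediate. At a fixed position, division by the carrying capacities gives the Lotka--Volterra system with competition coefficients $k_1=s_AF_B/F_A$ and $k_2=s_BF_A/F_B$. Both exceed $1$ on $(x_b,x_a)$, so that both pure states are stable there. A monotonic traveling wave exists, and its speed depends continuously on the coefficients~\cite{Gardner,Kanon}. Ma, Xiao and Zhou~\cite{MXZ} prove that $A$ invades if $k_1\le\sqrt{k_2}$, and that $B$ invades if $k_1\ge k_2^2$. The first case occurs near $x_b$, where $(k_1,k_2)\to(1,s_As_B)$. The second occurs near $x_a$, where $(k_1,k_2)\to(s_As_B,1)$. The speed therefore vanishes in between.
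\end{proof}

We can now compare three mechanisms in the same disordered tissue. If the genes repress each other but their products do not diffuse, the fate of a cell depends on its initial state throughout the interval $(x_b+C\sigma,x_a-C\sigma)$, however small the errors. If each cell simply compares its reading with a threshold, the two fates are mixed in a strip of width of order $\sigma$. If repression is combined with a diffusion over a few cells, Theorem~\ref{th:main} gives the width $\sigma^{4/3}$. The boundary averages the errors of about $\sigma^{-2/3}$ cells along its length, and part (i) shows that no further gain is obtained by enlarging the tissue.

Two questions remain open. We do not know whether the width of the ambiguous zone, divided by $\sigma^{4/3}$, has a limit as $\sigma\to0$. In a three-dimensional tissue, the heuristic argument of the introduction predicts the width $\sigma^2$. Our proofs treat the coordinate along the boundary as a time variable, and they do not extend to that case.

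\end{document}
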